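\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\lk}{\operatorname{Lk}}
\numberwithin{equation}{section}

\title{Lambert Cubes and Finitely Presented Subgroups\\ of Hyperbolic Groups not of Type $F_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kropholler's two theorems, extending examples of Brady and Lodha, which produce hyperbolic groups with finitely presented subgroups not of type $F_3$. Replacing every cube of the relevant complexes by one explicit hyperbolic polyhedron makes them locally CAT$(-1)$, so no analysis of flat planes is needed. An estimate of the Euler characteristic then shows both that the subgroups are not of type $F_3$ and that each family contains infinitely many groups.
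\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns subgroups of hyperbolic groups which are finitely presented and yet fail to be hyperbolic. Brady \cite{Brady} found the first one, inside the fundamental group of a branched cover of a product of three graphs. Kropholler \cite{Krop} extended the construction to a large class of graphs. We give a short proof of his theorem, with a stronger conclusion about the curvature.

\begin{customthm}{A}\label{A}
A product of three 2-full graphs, all of whose vertices have valence at least $4$, has a finite branched cover $X$ which admits a locally {\rm CAT}$(-1)$ metric. The hyperbolic group $\pi_1(X)$ has a finitely presented subgroup which is not of type $F_3$, and hence not hyperbolic.
\end{customthm}

Lodha \cite{Lodha} obtained a second example from a subcomplex of a product of complete bipartite graphs. This too is generalised in \cite{Krop}, and the same method handles it.

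\begin{customthm}{B}\label{B}
For any three sizeable graphs, the associated cube complex $X\subset K_{13}\times K_{21}\times K_{32}$ admits a locally {\rm CAT}$(-1)$ metric. The hyperbolic group $\pi_1(X)$ has a finitely presented subgroup which is not of type $F_3$, and hence not hyperbolic.
\end{customthm}

The two classes of graphs, and the complex in Theorem \ref{B}, are described at the start of Sections \ref{secA} and \ref{secB}.

Recall that a group is of \emph{type $F_n$} when it has a classifying space with finitely many cells of dimension at most $n$. By a theorem of Rips, hyperbolic groups have this property for every $n$ \cite[III.$\Gamma$.3]{BH}. Rips \cite{Rips} also showed that their finitely generated subgroups need not be finitely presented. Gersten \cite{Gersten} proved that in cohomological dimension $2$ their finitely presented subgroups are hyperbolic, so the dimension $3$ in the theorems is the least possible. Non-hyperbolic subgroups with stronger finiteness properties have since been found by other methods \cite{IMM,LMP,LP}.

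The delicate step in \cite{Brady,Lodha,Krop} is hyperbolicity. It is proved there by excluding flat planes from a CAT$(0)$ cube complex: one follows a hypothetical flat from cube to cube, shows case by case that it crosses a singular edge transversally, and computes the angle at the crossing. We remove this step altogether. The singular edges meet each cube in three pairwise skew edges, and there is a classical polyhedron in $\HH^3$, the \emph{Lambert cube} (see \cite{Kell}), whose dihedral angles are acute along three such edges and right elsewhere. With cubes of this shape, the link condition for curvature at most $-1$ can be read off at once. The only computation is a handful of inner products.

Two further steps become shorter. We write the branched cover down cell by cell, so that its links are visible without any discussion of fundamental groups. We also deduce the failure of $F_3$ from the Euler characteristic, in place of a study of the homology of level sets. From the literature we need only textbook facts on CAT$(\kappa)$ spaces and the Bestvina--Brady criterion for finite presentability.

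The branching locus, the use of affine monodromy, the complex in Theorem \ref{B} and the Morse functions all come from \cite{Brady,Lodha,Krop}. Changing the shapes of cells to get a CAT$(-1)$ metric is an idea of Gromov \cite{Gromov} and Moussong \cite{Moussong}, although Gromov's no-square criterion does not apply to these complexes, whose links have induced $4$-cycles. The Euler characteristic obstruction is due to Milnor \cite{Milnor}; it and its $\ell^2$ refinement are used for the same purpose in \cite{LMP,LP,IMN}. Our contribution is the use of the Lambert cube. To our knowledge these groups were not previously known to be CAT$(-1)$. The closest work on their geometry is \cite{KLS}, where the optimal hyperbolicity constant of the $1$-skeleton is computed for Brady's example.

We do not revisit the separate results in \cite{Krop} on products of four or more graphs, or Gardam's appendix on minimal sizeable graphs.

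\section{Preliminaries}

All graphs are finite, and the indices $i,j$ are read modulo $3$. Simply connected spaces are understood to be non-empty and connected. We will often use that the join of two non-empty complexes is connected, and is simply connected if one of the two is connected.

\subsection{Cube complexes}

Cubes in a cube complex are embedded, but two of them may share several faces. The link $\lk(v)$ of a vertex $v$ has one $(k-1)$-simplex for each $k$-cube containing $v$.

\begin{definition}
A \emph{folding} of a cube complex $X$ is a map $X\to[0,1]^3$ taking each cube isometrically onto a face. An edge of $X$ has \emph{direction $i$} if its image is parallel to the $i$th axis. The three edges
\[
\ell_i=\{u\in[0,1]^3 : u_i=0,\ u_{i+1}=1\}
\]
are disjoint, and contain all vertices of $[0,1]^3$ except $(0,0,0)$ and $(1,1,1)$. A vertex of $X$ is of \emph{type 2} if it maps into some $\ell_i$, and of \emph{type 1} otherwise.
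\end{definition}

We use the following standard facts.

\begin{thm}[Bridson--Haefliger \cite{BH}]\label{facts}\leavevmode
\begin{enumerate}
\item A finite complex of convex hyperbolic polyhedra, glued by isometries of faces, is locally {\rm CAT}$(-1)$ if the link of every vertex is {\rm CAT}$(1)$ \textup{(II.5.2)}.
\item A spherical join of {\rm CAT}$(1)$ spaces is {\rm CAT}$(1)$ \textup{(II.3.15)}. So is a metric graph with no embedded loop shorter than $2\pi$ \textup{(II.1.15)}.
\item A compact connected locally {\rm CAT}$(-1)$ length space has {\rm CAT}$(-1)$ universal cover \textup{(II.4.1)}. It is therefore aspherical, with hyperbolic fundamental group \textup{(III.H.1.2, I.8.19)}.
\end{enumerate}
\end{thm}

\subsection{The Lambert cube}

\begin{lem}\label{lambert}
There is a compact convex polyhedron $P\subset\HH^3$, with a face-preserving homeomorphism $P\to[0,1]^3$, whose dihedral angles are equal to some $\theta>\pi/3$ along $\ell_1,\ell_2,\ell_3$ and to $\pi/2$ along the other nine edges.
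\end{lem}

\begin{proof}
Let
\[
P=\{x\in\RR^3 : x_i\geq 0\ \text{ and }\ 4x_i+x_{i-1}\leq 2\ \text{ for all } i\}.
\]
This lies in $[0,\frac12]^3$, hence in the open unit ball, which we regard as the Klein model of $\HH^3$. The formula $u_i=4x_i/(2-x_{i-1})$ defines a continuous map $P\to[0,1]^3$. It is bijective, because a preimage of $u$ is the same thing as a fixed point of the contraction $x\mapsto\big(u_i(2-x_{i-1})/4\big)_i$ of $[0,\frac12]^3$. It matches the face $x_i=0$ with $u_i=0$, and the face $4x_i+x_{i-1}=2$ with $u_i=1$.

In the Klein model, the half-space $n\cdot x\leq d$ has outward normal $(n,d)$ with respect to the Lorentzian form $\langle(n,d),(n',d')\rangle=n\cdot n'-dd'$. The cosine of a dihedral angle is minus the product of the two unit outward normals. If $\varepsilon_1,\varepsilon_2,\varepsilon_3$ is the standard basis of $\RR^3$, then the faces $u_i=0$ and $u_i=1$ have normals
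\[
m_i=(-\varepsilon_i,\,0),\qquad n_i=(4\varepsilon_i+\varepsilon_{i-1},\,2).
\]
These satisfy $\langle m_i,m_i\rangle=1$ and $\langle n_i,n_i\rangle=13$, and
\[
\langle m_i,m_{i+1}\rangle=\langle n_i,m_{i+1}\rangle=\langle n_i,n_{i+1}\rangle=0,\qquad \langle m_i,n_{i+1}\rangle=-1 .
\]
This accounts for all twelve edges. The last product belongs to $\ell_i$, where $\cos\theta=1/\sqrt{13}<1/2$.
\end{proof}

\begin{thm}\label{hyp}
Let $X$ be a finite connected cube complex with a folding. Suppose that
\begin{enumerate}
\item the link of each type 1 vertex is a join of three discrete sets;
\item the link of each vertex over $\ell_i$ is a join $\Lambda\ast D$, where $D$ is the set of edges of direction $i+2$ at that vertex and $\Lambda$ is a simplicial graph with no $4$-cycles.
\end{enumerate}
Then $X$ admits a locally {\rm CAT}$(-1)$ metric. In particular $X$ is aspherical and $\pi_1(X)$ is hyperbolic.
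\end{thm}

\begin{proof}
Identify $[0,1]^3$ with $P$, and give each cube of $X$ the metric of the face of $P$ onto which it folds. The gluing maps commute with the folding, so they are isometries.

The links of $P$ at $(0,0,0)$ and $(1,1,1)$ are all-right spherical triangles. So the link of a type 1 vertex is a spherical join of three discrete sets, and is CAT$(1)$.

The link of $P$ at an endpoint of $\ell_i$ is a triangle with angles $\theta,\pi/2,\pi/2$. It is the spherical join of an arc of length $\theta$ with a point, namely the direction of $\ell_i$, which is $i+2$. So the link of a vertex over $\ell_i$ is the spherical join $\Lambda\ast D$, with edges of length $\theta$ in $\Lambda$. The directions $i$ and $i+1$ make $\Lambda$ bipartite. An embedded loop in $\Lambda$ therefore has at least six edges, and length at least $6\theta>2\pi$. This link is CAT$(1)$ as well, and Theorem \ref{facts} applies.
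\end{proof}

These links are flag, so $X$ is also non-positively curved in its cubical metric. In that metric $\tilde X$ is quasi-isometric to $\pi_1(X)$, and so contains no flat plane. This recovers the form in which Theorem \ref{A} is stated in \cite[Section 3]{Krop}.

\subsection{Branched covers}

We use the definitions of \cite{Brady,Krop}. A \emph{branching locus} in a non-positively curved cube complex $K$ is a locally convex subcomplex $L$ such that, for each cube of $L$, the complement of $L$ in the link of an interior point of that cube is non-empty and connected. A \emph{branched cover} of $K$ over $L$ is the completion of a finite cover of $K\smallsetminus L$ in the lifted path metric.

\subsection{Morse theory}

An orientation of the edges of a cube complex $X$ is \emph{coherent} if opposite sides of each square point the same way. Each cube can then be identified with some $[0,1]^k$ so that its edges point in the positive direction, and the sum of the coordinates defines a map $f\colon X\to\RR/\ZZ$. The \emph{ascending link} $\lk_\uparrow(v)$ and the \emph{descending link} $\lk_\downarrow(v)$ are the full subcomplexes of $\lk(v)$ spanned by the outgoing and by the incoming edges.

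If $X$ is finite and all ascending links are non-empty, then $X$ contains a directed cycle. In that case $f_*\colon\pi_1(X)\to\ZZ$ has infinite cyclic image.

\begin{thm}[Bestvina--Brady \cite{BB}, Theorem 4.1]\label{bb}
Let $X$ be a finite aspherical cube complex with a coherent orientation. If all ascending and descending links are simply connected, then $H=\ker f_*$ is finitely presented.
\end{thm}

\begin{prop}\label{euler}
Suppose in addition that $\dim X\leq3$. Then
\[
-\chi(X)=\sum_{v}\dim H_2(\lk_\uparrow(v);\QQ).
\]
If $\chi(X)\neq0$, then $H_3(H;\QQ)$ is infinite dimensional, so $H$ is not of type $F_3$.
\end{prop}

\begin{proof}
Every cube has exactly one vertex at which all its edges are outgoing. Grouping the cubes by this vertex gives $\chi(X)=\sum_v\big(1-\chi(\lk_\uparrow(v))\big)$. The formula follows, since ascending links are simply connected and of dimension at most $2$.

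The rest is Milnor's argument \cite{Milnor}. Let $\bar X$ be the infinite cyclic cover with group $H$, and let $\tau$ generate its deck group. There is an exact sequence of rational cellular chain complexes
\[
0\longrightarrow C_*(\bar X)\xrightarrow{\ \tau-1\ }C_*(\bar X)\longrightarrow C_*(X)\longrightarrow0 .
\]
As $\bar X$ is a $K(H,1)$ and $H$ is finitely presented, $H_k(\bar X;\QQ)$ is finite dimensional for $k\leq2$. It vanishes for $k>3$. If it were finite dimensional for $k=3$, the long exact sequence would give $\chi(X)=\chi(\bar X)-\chi(\bar X)=0$.
\end{proof}

The join of non-empty finite sets $U_1,U_2,U_3$ is homotopy equivalent to a wedge of $\prod_i(|U_i|-1)$ two-spheres. These are the only links whose second homology we will need.

\section{Hyperbolic branched covers of products of graphs}\label{secA}

This section proves Theorem \ref{A}, in three steps.
\begin{enumerate}
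\item List the cubes of the branched cover $X$ and read off its links.
\item Orient $X$ so that its ascending and descending links are simply connected.
\item Apply Theorem \ref{hyp}, and check that $\chi(X)<0$.
\end{enumerate}

\begin{definition}
A \emph{2-full} graph is a connected graph, possibly with multiple edges, together with a partition $A\sqcup B$ of its vertices such that each edge joins $A$ to $B$.
\end{definition}

Fix 2-full graphs $\Gamma_i$ with vertex sets $A_i\sqcup B_i$ and all valences at least $4$. Write $E(v)$ for the set of edges at a vertex $v$ of $\Gamma_i$.

\subsection{The branched cover}

Let $K=\Gamma_1\times\Gamma_2\times\Gamma_3$, and fold $K$ by sending $A_i$ to $0$ and $B_i$ to $1$. The preimage of $\ell_i$ is
\[
L_i=\{x\in K: x_i\in A_i,\ x_{i+1}\in B_{i+1}\}.
\]
Let $L=L_1\sqcup L_2\sqcup L_3$. A component of $L$ is a slice $\{x_i=a,\ x_{i+1}=b\}$, so it is locally convex. At any of its points, the complement of $L$ in the link deformation retracts to the connected graph $E(a)\ast E(b)$. Thus $L$ is a branching locus.

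Choose a prime $p$ greater than the number of edges of each $\Gamma_i$, and give the edges $e$ of each $\Gamma_i$ distinct labels $\lambda(e)\in\FF_p\smallsetminus\{0\}$.

A cube of $K$ is a product $c=c_1\times c_2\times c_3$, where $c_i$ is a vertex or an edge of $\Gamma_i$. The cubes of $X$ are the pairs $(c,t)$ with $t=(t_1,t_2,t_3)\in\FF_p^3$, \emph{except that the coordinate $t_j$ is omitted when $c\subset L_j$}. If $c_i$ is an edge $e$ with endpoints $a\in A_i$ and $b\in B_i$, then the two corresponding faces of $(c,t)$ are obtained as follows:
\begin{itemize}
\item[$(\alpha_i)$] replace $c_i$ by $a$, and $t_i$ by $t_i+\lambda(e)$;
\item[$(\beta_i)$] replace $c_i$ by $b$, and $t_{i-1}$ by $\lambda(e)\,t_{i-1}$.
\end{itemize}
In both cases we discard $t_j$ if the face lies over $L_j$.

The coordinate $t_i$ is changed only by $\alpha_i$ and $\beta_{i+1}$. After both have been applied we are over $L_i$, and $t_i$ has been discarded. So face operations in different directions commute, and they define a finite cube complex $X$. The map $X\to K$ given by $(c,t)\mapsto c$ is an isometry on each cube, and $X$ inherits a folding.

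Passing to a face acts on each surviving coordinate $t_j$ by a permutation of $\FF_p$. Hence, if $c'$ is a face of $c$ not contained in $L$, each cube over $c'$ is a face of exactly one cube over $c$. So $X\to K$ is a $p^3$-sheeted covering over $K\smallsetminus L$. In particular a type 1 vertex $w$ over $(v_1,v_2,v_3)$ has
\begin{equation}\label{A1}
\lk(w)=E(v_1)\ast E(v_2)\ast E(v_3).
\end{equation}

Now let $w$ lie over $v=(v_1,v_2,v_3)\in L_i$. A cube at $w$ is specified by a cube $c$ containing $v$ and an arbitrary value of $t_i$, if that coordinate is present; the other two coordinates are determined by $w$. The operations $\alpha_{i+2}$ and $\beta_{i+2}$ do not affect $t_i$. Therefore
\begin{equation}\label{A2}
\lk(w)=\Lambda\ast E(v_{i+2}),
\end{equation}
where $\Lambda$ is the following graph. For $e\in E(v_i)$, $e'\in E(v_{i+1})$ and $s\in\FF_p$, the square with $c_i=e$, $c_{i+1}=e'$ and $t_i=s$ gives an edge from $(e,\lambda(e')s)$ to $(e',s+\lambda(e))$. In other words $\Lambda$ has vertex set $\big(E(v_i)\sqcup E(v_{i+1})\big)\times\FF_p$, and
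\[
(e,y)\text{ is joined to }(e',y')\iff y=\lambda(e')\big(y'-\lambda(e)\big).
\]
It is a $p$-sheeted cover of the complete bipartite graph $E(v_i)\ast E(v_{i+1})$, and so it is simplicial.

\begin{lem}\label{graph}
The graph $\Lambda$ has no $4$-cycles. If $U\subset E(v_i)$ and $U'\subset E(v_{i+1})$ each have at least two elements, then the preimage of $U\ast U'$ in $\Lambda$ is connected.
\end{lem}

\begin{proof}
Take distinct $e,g\in E(v_i)$ and distinct $e',g'\in E(v_{i+1})$. Lifting the path $e,e',g$ adds $\lambda(e')(\lambda(e)-\lambda(g))$ to $y$. So lifting the $4$-cycle $e,e',g,g',e$ adds
\[
\big(\lambda(e')-\lambda(g')\big)\big(\lambda(e)-\lambda(g)\big)\neq0 .
\]
This translation of $\FF_p$ has no fixed point. Since a $4$-cycle in $\Lambda$ would project to a $4$-cycle, there are none. The translation is also transitive, as $p$ is prime. The second claim follows because $U\ast U'$ is connected and contains a $4$-cycle.
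\end{proof}

\begin{lem}
The complex $X$ is a connected branched cover of $K$ over $L$.
\end{lem}

\begin{proof}
Let $\hat L\subset X$ be the preimage of $L$. By \eqref{A2}, near a point of $\hat L$ the space $X$ is the product of a tree with the Euclidean cone on $\Lambda$, and $\hat L$ corresponds to the cone point. As $\Lambda$ is finite and connected, deleting the cone point and completing the path metric restores exactly that point. So $X$ is the completion of the finite cover $X\smallsetminus\hat L$ of $K\smallsetminus L$.

Fix a $3$-cube $c$ of $K$. Since $K\smallsetminus L$ is connected, every component of $X$ contains a cube $(c,t)$. Two such cubes differing only in $t_i$ share an edge over $L_i$, so all of them lie in one component.
\end{proof}

\subsection{Ascending and descending links}

Add to $\Gamma_i$ a new vertex joined to all the vertices of odd valence, if there are any, and orient the edges along an Euler circuit. In $\Gamma_i$ itself, the numbers of incoming and outgoing edges at a vertex then differ by at most one, so both are at least $2$. These orientations pull back to a coherent orientation of $X$.

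Let $w$ lie over $(v_1,v_2,v_3)$, and let $U_j\subset E(v_j)$ consist of the outgoing edges. If $w$ is of type 1, then $\lk_\uparrow(w)=U_1\ast U_2\ast U_3$. If $w$ lies over $L_i$, then $\lk_\uparrow(w)$ is the join of $U_{i+2}$ with the preimage of $U_i\ast U_{i+1}$ in $\Lambda$, and this preimage is connected by Lemma \ref{graph}. In both cases the ascending link is simply connected. The same argument with incoming edges treats the descending links.

\subsection{Hyperbolicity and the Euler characteristic}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{A1}, \eqref{A2} and Lemma \ref{graph}, Theorem \ref{hyp} applies to $X$. Thus $X$ admits a locally CAT$(-1)$ metric and is aspherical. By Theorem \ref{bb}, the kernel $H$ of $f_*$ is finitely presented. There are at least $2p^3$ vertices of type 1, and the ascending link of each has non-zero second homology because $|U_j|\geq2$. Proposition \ref{euler} gives $\chi(X)\leq-2p^3$, and shows that $H$ is not of type $F_3$.
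\end{proof}

Since $X$ is aspherical, $\chi(X)$ depends only on $\pi_1(X)$. Letting $p$ grow therefore gives infinitely many isomorphism types of groups for every fixed triple of graphs.

\section{The family built from sizeable graphs}\label{secB}

\begin{definition}
A \emph{sizeable} graph $\Gamma$ is a simplicial bipartite graph without $4$-cycles whose two sides are partitioned into non-empty sets, $A=A^+\sqcup A^-$ and $B=B^+\sqcup B^-$, so that the four induced subgraphs $\Gamma(A^s\sqcup B^t)$ are connected.
\end{definition}

For a vertex $x$ of $\Gamma$, let $N(x)$ be its set of neighbours and $N^t(x)$ the set of those with sign $t$. The definition implies that $\Gamma$ is connected and that each $N^t(x)$ is non-empty. It also implies that $|B|\geq3$: otherwise $B^+$ and $B^-$ are single points, both adjacent to all of $A$, and there is a $4$-cycle.

Fix sizeable graphs $\Gamma_i$ with sides $A_i$ and $B_i$, and let $K_{ij}$ be the complete bipartite graph on $A_i\sqcup B_j$. The complex of \cite[Theorem B]{Krop} is the full subcomplex $X$ of $K_{13}\times K_{21}\times K_{32}$ on the vertices $(v_1,v_2,v_3)$ such that
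\begin{equation}\label{cond}
\text{whenever $v_i\in A_i$ and $v_{i+1}\in B_i$, these two are adjacent in $\Gamma_i$.}
\end{equation}
(The premise holds for exactly one $i$, unless all three coordinates lie on the $A$ sides or all lie on the $B$ sides. This gives the five cases listed in \cite{Krop}.) We prove Theorem \ref{B} by the same three steps as before.

\subsection{The complex $X$}

All the links of $X$ can be seen in the simplicial complex $J=\Gamma_1\ast\Gamma_2\ast\Gamma_3$. This description is in the spirit of the coupled links of \cite{KV}.

For a cube $c=c_1\times c_2\times c_3$ of $K_{13}\times K_{21}\times K_{32}$, let $S(c)$ be the set of all vertices of $c_1$, $c_2$ and $c_3$. It determines $c$, and it has at most one element in each of the six sets $A_i,B_i$. If it contains $a\in A_i$ and $b\in B_i$, then $a$ and $b$ are coordinates of a common vertex of $c$. So by \eqref{cond},
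\[
c\subset X\iff S(c)\text{ is a simplex of }J .
\]
If $v$ is a vertex of $X$, then every simplex of $J$ containing $S(v)$ is $S(c)$ for some cube $c$ at $v$, because the $K_{ij}$ are complete bipartite. Thus $\lk(v)$ is the link of $S(v)$ in $J$. This is a join with one factor for each $\Gamma_j$. The factor is $\Gamma_j$, $N(x)$ or empty, according as $S(v)$ meets $\Gamma_j$ in nothing, a single vertex $x$, or an edge.

Fold $X$ by sending $B_{i-1}$ to $0$ and $A_i$ to $1$ in the $i$th factor. If $v$ is of type 1, then $S(v)$ has one vertex in each $\Gamma_j$, so
\begin{equation}\label{B1}
\lk(v)=N(v_1)\ast N(v_2)\ast N(v_3).
\end{equation}
If $v$ lies over $\ell_i$, then $v_i\in B_{i+2}$, $v_{i+1}\in A_{i+1}$ and $v_{i+2}\in A_{i+2}\sqcup B_{i+1}$. So $S(v)$ misses $\Gamma_i$, meets one of the other graphs in an edge, and meets the last in a single vertex $x$. Hence
\begin{equation}\label{B2}
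\lk(v)=\Gamma_i\ast N(x).
\end{equation}
Here $A_i$, $B_i$ and $N(x)$ correspond to the edges of directions $i$, $i+1$ and $i+2$.

Finally, $X$ is connected. Its $3$-cubes correspond to triples of edges, one from each $\Gamma_j$, and every vertex lies in one of them. Replacing one edge of a triple by an adjacent edge gives a cube sharing a square with the first, and each $\Gamma_j$ is connected.

\subsection{Ascending and descending links}

Orient an edge of $K_{ij}$ from $A_i$ to $B_j$ if its endpoints have the same sign, and the other way if not. This induces a coherent orientation of $X$. At a vertex of $K_{ij}$, the outgoing edges lead to the vertices of one sign on the opposite side, and the incoming edges come from those of the other sign.

An ascending or descending link is therefore obtained from \eqref{B1} or \eqref{B2} by keeping one sign in each of the three directions. At a type 1 vertex the result is a join of three non-empty sets. At a type 2 vertex it is the join of a connected graph $\Gamma_i(A_i^s\sqcup B_i^t)$ with a non-empty set. All these complexes are simply connected.

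\subsection{Hyperbolicity and the Euler characteristic}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{B1} and \eqref{B2}, Theorem \ref{hyp} applies to $X$. Thus $X$ admits a locally CAT$(-1)$ metric and is aspherical. By Theorem \ref{bb}, the kernel $H$ of $f_*$ is finitely presented. It remains to show that $\chi(X)\neq0$.

Consider a vertex $(a_1,a_2,a_3)$ with $a_i\in A_i^{s_i}$. Its outgoing edges of direction $i+1$ correspond to $N^{s_{i+1}}(a_i)$, so the second homology of its ascending link has dimension $\prod_i\big(|N^{s_{i+1}}(a_i)|-1\big)$. The connected graph $\Gamma_i(A_i^s\sqcup B_i^t)$ has at least $|A_i^s|+|B_i^t|-1$ edges, which says that
\[
\sum_{a\in A_i^s}\big(|N^t(a)|-1\big)\geq|B_i^t|-1 .
\]
Summing over these vertices alone in Proposition \ref{euler}, we get
\begin{equation}\label{bound}
-\chi(X)\ \geq\sum_{s_1,s_2,s_3}\ \prod_i\big(|B_i^{s_{i+1}}|-1\big)=\prod_i\big(|B_i|-2\big)>0 .
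\end{equation}
By the same proposition, $H$ is not of type $F_3$.
\end{proof}

Sizeable graphs come out of Lemma \ref{graph}, much as in \cite{KropAlmost}. For a prime $p\geq5$, form $\Lambda$ from two sets of four elements, each labelled by distinct non-zero elements of $\FF_p$, and split each set into two pairs. The proof of the lemma shows that $\Lambda$ is sizeable, with $|B|=4p$. By \eqref{bound}, Theorem \ref{B} also yields infinitely many isomorphism types of groups.

\end{document}
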